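\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\let\le\leqslant
\let\ge\geqslant
\def\supp{\operatorname{supp}}
\def\esupp{\operatorname{esupp}}
\def\Lk{\operatorname{Lk}}

\begin{document}

\title[Embeddability of RAAGs on complements of tripods]
{Embeddability of right-angled Artin groups\\ on complements of tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lee embedded the right-angled Artin group on the complement of the
tripod with legs of length $2$ into the right-angled Artin group on the
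complement of a path graph. They conjectured that this is impossible for
tripods with long legs. In this article we prove the conjecture with the optimal
bound: such an embedding exists if all legs have length at most $3$, and does
not exist if all legs have length at least $4$. The problem is settled for all
but six tripods. We also show that a family of trees is universal for
right-angled Artin groups if and only if it has unbounded pathwidth, and that
some right-angled Artin group embeds into no diagram group.

\medskip\noindent
{\em Keywords\/}: right-angled Artin groups, extension graphs, embeddability, diagram groups.\\
{\em 2020 Mathematics Subject Classification\/}: Primary 20F65; Secondary 20F36, 05C25
\end{abstract}

\maketitle

\section{Introduction}

Graphs are simplicial, and finite unless stated otherwise.
The \emph{right-angled Artin group} $A(\Gamma)$ is generated by the vertices of
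$\Gamma$, subject to the relations that adjacent vertices commute.
The complement of $\Gamma$ is denoted by $\bar\Gamma$.
The symbol $\le$ means ``embeds as an induced subgraph'' for graphs and
``embeds as a subgroup'' for groups. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

Let $P_n$ and $K_n$ be the path graph and the complete graph on $n$ vertices.
The \emph{spider} $T_{\ell_1,\ldots,\ell_k}$ is the tree made of a center and
$k$ legs, where the $i$-th leg is a path of $\ell_i$ further vertices with one
end joined to the center. It is a \emph{tripod} if $k=3$.

\subsection{Embeddability between right-angled Artin groups}

The \emph{extension graph} $\Gamma^e$ is the (usually infinite) graph on the
conjugates of the generators of $A(\Gamma)$ in which commuting elements are
adjacent. The Extension Graph Theorem of Kim and Koberda~\cite{KK13} says that
$\Gamma_1\le\Gamma_2^e$ implies $A(\Gamma_1)\le A(\Gamma_2)$.
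The converse is true if $\Gamma_1$ is a forest or $\Gamma_2$ has no
triangle~\cite{KK13}, and if $\bar\Gamma_1$ is a disjoint union of
paths~\cite{Kat17}. It is false in general~\cite{CDK13}.
Answering a question of Katayama~\cite{Kat16}, Lee and Lee showed that it
already fails for complements of trees.

\begin{theorem}[Theorems 3.3 and 4.4 in \cite{LL17}]\label{thm:LL}
We have $A(\bar T_{2,2,2})\le A(\bar P_{22})$, but
$\bar T_{2,2,2}\not\le\bar P_n^e$ for every $n$.
\end{theorem}

They asked which tripods admit such an embedding of groups, and
they proposed the following.

\begin{conjecture}[Conjecture 1.9 in \cite{LL17}]\label{conj}
For sufficiently large $p,q,r$, there is no $n$ with
$A(\bar T_{p,q,r})\le A(\bar P_n)$.
\end{conjecture}

To our knowledge, no right-angled Artin group was known to embed into none of
the groups $A(\bar P_n)$.

\subsection{Main result}

We extend Theorem~\ref{thm:LL} and prove Conjecture~\ref{conj}.

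\medskip\noindent\textbf{Main Theorem} (Theorem~\ref{thm:A} and Corollary~\ref{cor:main}).
{\em Let $2\le p\le q\le r$.
\begin{itemize}
\item[(i)] If $r\le3$, then $A(\bar T_{p,q,r})\le A(\bar P_{33})$, although
$\bar T_{p,q,r}\not\le\bar P_n^e$ for every $n$.
Moreover, $A(\bar T_{2,2,2})\le A(\bar P_{17})$.
\item[(ii)] If $q\ge4$ or $r\ge6$, then $A(\bar T_{p,q,r})\not\le A(\bar P_n)$ for every $n$.
\item[(iii)] $A(\bar T_{2,2,2,2})\not\le A(\bar P_n)$ for every $n$.
\end{itemize}}

\medskip
In particular, $A(\bar T_{\ell,\ell,\ell})$ embeds into some $A(\bar P_n)$ if and
only if $\ell\le3$. Thus Conjecture~\ref{conj} holds for $p,q,r\ge4$, and the
number $4$ cannot be lowered. It also follows that a tree can exhibit the
phenomenon of Theorem~\ref{thm:LL} only if its diameter is at most $8$
(Corollary~\ref{cor:trees}).

\subsection{Opposite convention}
As in~\cite{KK15,LL17}, we work with $G(\Gamma)=A(\bar\Gamma)$, in which
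\emph{non-adjacent} vertices commute, and we let $\Gamma^E$ be the complement of
$\bar\Gamma^e$. For example, $G(K_n)$ is free of rank $n$.

\subsection{Our approach toward proving Main Theorem}

A graph homomorphism $\phi:\Lambda\to\Gamma$ induces a group homomorphism
$\phi^*:G(\Gamma)\to G(\Lambda)$, which sends a vertex to the product of its
preimages. We call $\phi$ \emph{faithful} if $\phi^*$ is injective, and a
\emph{walk} if $\Lambda$ is a disjoint union of paths.

For (i) we construct a faithful homomorphism from a path with some leaves
attached. For (ii) and (iii) we prove the following:
\begin{itemize}
\item[(a)] $K_5$ has no faithful walk, since a faithful walk would give a
shorter one (Theorem~\ref{thm:K5});
\item[(b)] an embedding as in (ii) or (iii) would give a faithful walk in $K_5$
(Proposition~\ref{prop:lift} and Theorem~\ref{thm:B}).
\end{itemize}

\subsection{Universal families and diagram groups}

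Following~\cite{LL17}, a family of graphs is \emph{universal} if every
right-angled Artin group embeds into $G(\Gamma)$ for some member $\Gamma$.
The family of all trees is universal~\cite{KK15}, and so is the family of trees
of maximum degree at most $3$~\cite{Kat16}. Lee and Lee asked for smaller
universal families, and in particular whether the paths form one.
For families of trees we give a complete answer.

\medskip\noindent\textbf{Theorem~\ref{thm:univ}.}
{\em A family of trees is universal if and only if it has unbounded pathwidth.}

\medskip
Genevois asked whether every right-angled Artin group is a subgroup of a diagram
group in the sense of Guba and Sapir; see \cite[Question 6.4]{Gen15}
and~\cite[Section 6]{Gen22}. The answer is negative.

\medskip\noindent\textbf{Theorem~\ref{thm:diag}.}
{\em There is a right-angled Artin group with $18$ generators that embeds into no
diagram group.}

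\subsection{A remark on the remaining tripods}
Tripods with a leg of length $1$ are covered by Theorem~\ref{thm:hairy} below.
The Main Theorem therefore leaves exactly six tripods undecided, namely
$T_{p,q,r}$ with $2\le p\le q\le3$ and $r\in\{4,5\}$.
By Proposition~\ref{prop:lift} and Theorem~\ref{thm:B}, an embedding for any of
them would give a faithful walk in $K_4$. We do not know whether such a walk exists.

\subsection{Organization}
Section 2 collects the known facts that we use. Section 3 proves that
$G(T_{3,3,3})\le G(P_{33})$. Section 4 studies walks, and Section 5 proves the
non-embeddability statements. Section 6 treats universal families and diagram groups.

\section{Preliminaries}

We identify a set $S\subset V(\Gamma)$ with the subgraph that it induces, and
$G(S)$ with the subgroup of $G(\Gamma)$ generated by $S$.
Two sets of vertices \emph{touch} if they share a vertex or are joined by an edge,
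and are \emph{separated} otherwise. If $S$ and $S'$ are separated, then
$G(S\cup S')=G(S)\times G(S')$. The set of neighbors of $v$ is $\Lk(v)$.

We recall some standard facts; see~\cite{Ser89,Cha07}.
A word is \emph{reduced} if it is a shortest word for its element. This holds if
and only if it has no subword $v^{\epsilon}wv^{-\epsilon}$ in which no letter of
$w$ comes from $\{v\}\cup\Lk(v)$.
The \emph{support} $\supp(g)$ is the set of vertices occurring in a reduced word
for $g$. We have $\supp(g^N)=\supp(g)$ for $N\ne0$.
Killing the vertices outside $S$ defines the \emph{retraction} onto $G(S)$, which
never enlarges supports.

A \emph{cancellation of $v$} in a word is a subword $v^\epsilon wv^{-\epsilon}$
such that $w$ has no letter $v^{\pm1}$ and the support of the element $w$ is
disjoint from $\Lk(v)$. Reduced words have no cancellations.
Since $G(\Gamma)$ is an HNN extension with stable letter $v$, Britton's lemma
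gives the following:
\begin{itemize}
\item[(B)] a word with no cancellation of $v$ has as many letters $v^{\pm1}$ as a
reduced word for the same element.
\end{itemize}

For $A,B\subset V(\Gamma)$, let $A\triangleleft B$ be the union of the components
of $A\cup B$ that meet $A$.

\begin{lemma}\label{lem:supp}
Let $g\in G(A)$ and $h\in G(B)$.
\begin{itemize}
\item[(i)] We have $g^h\in G(A\triangleleft B)$. The commutator $[g,h]$ is
supported on the components of $A\cup B$ that meet both $A$ and $B$.
\item[(ii)] If $\supp(g)\cap\supp(h)=\emptyset$ and $u\in\supp(g)$ is adjacent to
$v\in\supp(h)$, then $u,v\in\supp(g^h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $G(A\cup B)$ is the direct product of the groups on the components
of $A\cup B$. Compute in each factor.

(ii) Take reduced words for $g$ and $h$. For any initial subword $h_1$ of $h$,
the retraction onto $G(\supp(g))$ sends $g^{h_1}$ to $g$, so $u\in\supp(g^{h_1})$.
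Hence $u\in\supp(g^h)$, and the word $h^{-1}gh$ has no cancellation of $v$.
Now apply (B).
\end{proof}

An element is \emph{cyclically reduced} if it is shortest in its conjugacy class.
All cyclically reduced conjugates of $g$ have the same support, denoted by
$\esupp(g)$. A nontrivial element $u$ is \emph{pure} if $\esupp(u)$ is connected
and $u$ is not a proper power. Let $S^\perp$ be the set of vertices separated from $S$.

\begin{theorem}[Centralizer Theorem~\cite{Ser89}]
Let $g\ne1$ be cyclically reduced with support $S$. Then
$g=u_1^{n_1}\cdots u_k^{n_k}$, where the $u_i$ are cyclically reduced pure elements
whose supports are the components of $S$. The centralizer of $g$ is
$\langle u_1\rangle\times\cdots\times\langle u_k\rangle\times G(S^\perp)$.
\end{theorem}

By conjugation we obtain the \emph{pure factors} $u_i$ of any nontrivial element.
The theorem has two immediate consequences.
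\begin{itemize}
\item[(C1)] If $g$ and $h$ commute, then each pure factor of $g$ commutes with each
pure factor of $h$.
\item[(C2)] If $u$ is pure and cyclically reduced with support $S$, and
$u'\ne u^{\pm1}$ is a pure element commuting with $u$, then $u'\in G(C)$ for a
component $C$ of $S^\perp$.
\end{itemize}

We also need two embedding theorems. A \emph{hairy path graph} is a tree
containing a path to which all the other vertices are adjacent.

\begin{theorem}[Theorem 4.7 in \cite{LL17} and its proof]\label{thm:hairy}
A tree $T$ satisfies $T\le P_n^E$ for some $n$ if and only if it is a hairy path
graph. If such a tree has $m+k$ vertices and its longest path has $m$ vertices,
then $G(T)\le G(P_{m+2k})$.
\end{theorem}

\begin{theorem}[\cite{Kim08,KK13}]\label{thm:contr}
If\/ $\Gamma_1$ is obtained from an induced subgraph of\/ $\Gamma_2$ by contracting
edges, then $G(\Gamma_1)\le G(\Gamma_2)$.
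\end{theorem}

\section{A move on graphs with three branches}

Lee and Lee replace a vertex of degree $3$ by a hexagon
\cite[Proposition 3.2]{LL17}, and then unroll a cycle into a path~\cite{LL16}.
The next proposition adapts their argument. The new point is that the central
vertex may be replaced by an arbitrary graph $X$.

\begin{proposition}\label{prop:move}
Let $V(\Gamma)=X\sqcup A\sqcup B\sqcup C$, where $A,B,C$ are pairwise separated.
Suppose that no vertex of $A\cup B\cup C$ other than $a\in A$, $b\in B$ and
$c\in C$ has a neighbor in $X$. Arrange disjoint copies of these sets in a row
$$B_1,\ X_1,\ A_1,\ X_2,\ C_1,\ X_3,\ B_2,\ X_4,\ A_2 .$$
Let $\Lambda$ be the graph on their union in which two vertices are adjacent if
they lie in equal or consecutive sets and their originals are adjacent.
Then the natural map $\phi:\Lambda\to\Gamma$ is faithful.
\end{proposition}

\begin{proof}
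We write $v_i$ for the copy of a vertex $v$ in a set with index $i$.

\medskip\noindent\textbf{Claim.}
If $g\in G(X\cup A\cup B)$ and $y\in X\cap\supp(g)$, then $y_2$ or $y_3$ belongs
to $\supp(\phi^*(g))$.

\begin{proof}[Proof of Claim]
Choose a reduced word $w_0w$ for $g$ in which $w_0$ has no letter $y^{\pm1}$ and is
as long as possible. Then every reduced word for $w$ begins with $y^{\pm1}$.
Since $\phi^*(w_0)$ involves no copy of $y$, it suffices to prove the claim for $w$.
If $w\in G(X)$, retract onto $G(X_2)$.

Otherwise, choose a reduced word $w=usw'$ in which $u$ is a word in $X$, the letter
$s$ is not from $X$, and $u$ is as short as possible. Then $u$ begins with $y^{\pm1}$.
Furthermore,
\begin{itemize}
\item[$(*)$] each letter of $u$ is followed, somewhere in $us$, by a letter whose
vertex is equal or adjacent to its own,
\end{itemize}
for otherwise it could be moved past $s$. In particular $s$ is $a^{\pm1}$ or
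$b^{\pm1}$. By the symmetry of the row we may assume that $s=a^\epsilon$.

Let $L=B_1\cup X_1\cup A_1\cup X_2$. Let $\psi$ replace each letter by the product
of its copies in $L$, so that $\psi$ represents $\phi^*$ followed by the retraction
onto $G(L)$. The only copy of $a$ in $L$ is $a_1$, and the retraction onto
$G(B_1\cup X_1\cup A_1)$ sends the image of any word to a copy of that word.
Hence neither $\psi(w')$ nor $\psi(a^\epsilon w')$ has a cancellation of $a_1$.
Let $w''$ be a reduced word for $\psi(w')$. By (B), a reduced word for
$a_1^\epsilon w''$ has one more letter $a_1^{\pm1}$ than $w''$ has.
Therefore the word $a_1^\epsilon w''$ is itself reduced.

Now $\psi(w)=u_1u_2a_1^\epsilon w''$, where $u_i$ is the copy of $u$ in $X_i$.
The words $u_2a_1^\epsilon$ and $a_1^\epsilon w''$ are reduced. By $(*)$, so is
$u_2a_1^\epsilon w''$. This word involves $y_2$, and $u_1$ does not.
Thus $y_2\in\supp(\psi(w))\subset\supp(\phi^*(w))$.
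\end{proof}

The set $B_1\cup X_1\cup A_1\cup(C_1\setminus c_1)$ is a copy of
$\Gamma\setminus c$. Retracting onto it shows that $\phi^*$ is injective on
$G(\Gamma\setminus c)=G(X\cup A\cup B)\times G(C\setminus c)$.

Suppose that the support of $g\in G(\Gamma\setminus c)$ contains a vertex
$y\in\Lk(c)$. Then $\supp(\phi^*(g))$ meets $\Lk(c_1)$. This follows from the same
retraction if $y\in C$, and from the Claim if $y\in X$.
Consequently, the image of a reduced word has no cancellation of $c_1$.
By (B), $\phi^*$ kills no element whose support contains $c$.
\end{proof}

\begin{theorem}\label{thm:A}
$G(T_{3,3,3})\le G(P_{33})$ and $G(T_{2,2,2})\le G(P_{17})$.
\end{theorem}

\begin{proof}
In both cases, let each of $A,B,C$ consist of the two outermost vertices of a leg,
and let $X$ be the set of the remaining vertices. The graph $\Lambda$ of
Proposition~\ref{prop:move} is a tree. Consider its path from the leaf in $B_1$ to
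the leaf in $A_2$.

For $T_{3,3,3}$, this path has $19$ vertices. It misses one vertex from each of
$X_1$, $X_2$, $X_3$, $X_4$, $A_1$, $C_1$ and $B_2$.
For $T_{2,2,2}$, it has $11$ vertices and misses one vertex from each of $A_1$,
$C_1$ and $B_2$. In both cases every missed vertex is adjacent to an interior
vertex of the path. Theorem~\ref{thm:hairy} applies, with $19+2\cdot7=33$ and
$11+2\cdot3=17$.
\end{proof}

If $2\le p,q,r\le3$, then $T_{2,2,2}\le T_{p,q,r}\le T_{3,3,3}$.
Hence Theorems~\ref{thm:A} and~\ref{thm:LL} give part (i) of the Main Theorem.

\section{Ordered lifts and walks}

\begin{definition}
An \emph{ordered graph} is a graph with a partial order on its vertices in which
two distinct vertices are comparable if and only if they are not adjacent.
An \emph{ordered lift} of $\Gamma$ is a graph homomorphism $\phi:\Lambda\to\Gamma$
from an ordered graph. We call $\phi(y)$ the \emph{label} of $y$.
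\end{definition}

The underlying graphs are known as cocomparability graphs.
Intersection graphs of intervals, and in particular disjoint unions of paths, are
ordered by the relation ``lies to the left of''.
We write $A<B$ if every vertex of $A$ is smaller than every vertex of $B$.

\begin{lemma}\label{lem:order}
Let $A,B,C$ be nonempty sets of vertices of an ordered graph.
\begin{itemize}
\item[(i)] If $A$ and $B$ are connected and separated, then $A<B$ or $B<A$.
\item[(ii)] Let $p$ be a vertex with $A<p<B$. If $C$ is connected and touches both
$A$ and $B$, then $C$ touches $p$.
\end{itemize}
\end{lemma}

\begin{proof}
By transitivity, two adjacent vertices cannot lie on opposite sides of a third
vertex. This gives (i). If $C$ does not touch $p$ in (ii), then $p<C$ or $C<p$.
Hence $A<C$ or $C<B$, a contradiction.
\end{proof}

An \emph{axis} of a graph $\Delta$ is an ordered induced subgraph $P$ such that
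every connected subset of $\Delta$ meets $P$ in a connected or empty set.
An ordered graph is an axis of itself. In a forest, a union of paths, at most one
from each component, is an axis.

The next proposition refines the reduction of Kim and Koberda to products of
commuting elements~\cite[Theorem 4.3]{KK13} by recording an order.

\begin{proposition}\label{prop:lift}
Let $P$ be an axis of $\Delta$. Suppose that $G(\Gamma)$ embeds into the kernel of
the retraction $G(\Delta)\to G(\Delta\setminus P)$. Then $\Gamma$ has a faithful
ordered lift. In particular, this holds if $G(\Gamma)\le G(\Delta)$ for an ordered
graph $\Delta$.
\end{proposition}

\begin{proof}
Let $f$ be the embedding. Fix one element from each pair $\{u,u^{-1}\}$ of pure
elements, and use only these as pure factors. For $v\in V(\Gamma)$, write
$f(v)=\prod_u u^{n(v,u)}$, where $u$ runs over the pure factors of $f(v)$.

After a conjugation, these factors have pairwise separated supports. Since the
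retraction kills $f(v)$, it kills each $u^{n(v,u)}$.
Hence $I(u)=\esupp(u)\cap P$ is nonempty, and it is connected because $P$ is an axis.

For pure factors $u$ and $u'$ of the elements $f(v)$, $v\in V(\Gamma)$, write
$u\prec u'$ if they commute and $I(u)<I(u')$.
By (C2) and Lemma~\ref{lem:order}(i), distinct commuting factors are comparable.

We check transitivity. Let $u\prec u'\prec u''$, and conjugate so that $u'$ is
cyclically reduced with support $S$. By (C2), $u\in G(C)$ and $u''\in G(C'')$ for
components $C$ and $C''$ of $S^\perp$. If $C=C''$, then the connected set $C\cap P$
contains $I(u)$ and $I(u'')$ without touching $I(u')$. This contradicts
Lemma~\ref{lem:order}(ii). Hence $C\ne C''$, so $u$ and $u''$ commute and $u\prec u''$.

Fix a total order on $V(\Gamma)$. Let $\Lambda$ be the ordered graph on the pairs
$(v,u)$, where $u$ is a pure factor of $f(v)$. Here $(v,u)<(v',u')$ means that
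$u\prec u'$, or that $u=u'$ and $v$ precedes $v'$.
By (C1), $\phi(v,u)=v$ is a graph homomorphism.
The assignment $(v,u)\mapsto u^{n(v,u)}$ defines a homomorphism
$G(\Lambda)\to G(\Delta)$ whose composition with $\phi^*$ is $f$.
Therefore $\phi^*$ is injective.
\end{proof}

The following lemma is our means of producing walks.

\begin{lemma}\label{lem:wall}
In a graph $\Lambda$, let $J_1,\ldots,J_m$ be pairwise separated connected sets with
union $J$. Let $\Sigma_0,\ldots,\Sigma_m$ be pairwise separated sets, disjoint from
$J$, such that $J_j$ touches $\Sigma_i$ only if $i\in\{j-1,j\}$.
Let $Z_1,\ldots,Z_N$ be subsets of $\bigcup_i\Sigma_i$ with the following property:
\begin{itemize}
\item[$(\dagger)$] for each $i$ and $j$, at most one of
$Z_1\cap\Sigma_i,\ldots,Z_N\cap\Sigma_i$ touches $J_j$.
\end{itemize}
Let $t\in G(J)$ and $z_k\in G(Z_k)$. If $[z_1,t],\ldots,[z_N,t]$ generate a free
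group of rank $N$, then $K_N$ has a faithful walk with at most $2m$ vertices.
\end{lemma}

\begin{proof}
Call the $2m$ pairs in the list
$$(J_1,\Sigma_0),\ (J_1,\Sigma_1),\ (J_2,\Sigma_1),\ (J_2,\Sigma_2),\ \ldots,\ (J_m,\Sigma_m)$$
\emph{ports}. Two ports are consecutive exactly when they have the same $J_j$ or
the same $\Sigma_i$. A \emph{$k$-piece} is a component of $Z_k\cup J$ that meets
both $Z_k$ and $J$. Pieces with different $k$ are regarded as distinct.
A $k$-piece $C$ \emph{owns} the port $(J_j,\Sigma_i)$ if $J_j\subset C$ and
$Z_k\cap\Sigma_i$ touches $J_j$. By $(\dagger)$, a port has at most one owner.

A $k$-piece $C$ is a connected union of some sets $J_j$ and some components of
$Z_k$, and each component of $Z_k$ lies in a single $\Sigma_i$.
Hence the ports owned by $C$ form a nonempty interval of the list.
Moreover, if $C$ meets $J_j$ or $\Sigma_i$, then it owns a port involving that set.

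Note that a piece which touches $J_j$ contains $J_j$. So if two distinct pieces
touch, then they contain the same $J_j$ or meet the same $\Sigma_i$.
In either case they own consecutive ports.

Let $L$ be the graph whose vertices are the pieces, with two pieces adjacent if
they touch. By the above, $L$ is a disjoint union of paths with at most $2m$ vertices.
Distinct $k$-pieces are separated, so labelling every $k$-piece by $k$ defines a
walk $\psi:L\to K_N$.

By Lemma~\ref{lem:supp}(i), $[z_k,t]=\prod_Cg_C$, where $C$ runs over the $k$-pieces
and $g_C\in G(C)$. The assignment $C\mapsto g_C$ defines a homomorphism
$G(L)\to G(\Lambda)$. Its composition with $\psi^*$ sends the $k$-th generator to
$[z_k,t]$, and is therefore injective. Thus $\psi$ is faithful.
\end{proof}

\begin{theorem}\label{thm:K5}
For $N\ge5$, the graph $K_N$ has no faithful walk.
\end{theorem}

\begin{proof}
A faithful walk in $K_N$ restricts to a faithful walk in any subgraph $K_5$, so we
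may assume $N=5$. Suppose that $\phi:\Lambda\to K_5$ is a faithful walk whose number
$n\ge1$ of vertices is least possible. List the vertices of $\Lambda$ along its
paths, one path after another.

Some label $a$ occurs $m\le n/5$ times. Let $J_1,\ldots,J_m$ be the vertices
labelled $a$, in order. They cut the rest of the list into intervals
$\Sigma_0,\ldots,\Sigma_m$.

Choose five of the six unordered pairs $\{u,v\}$ of labels other than $a$.
Let $Z_{uv}$ be the union of the components of $\phi^{-1}\{u,v\}$ in which both
labels occur. Then $\phi^*([u,v])\in G(Z_{uv})$ by Lemma~\ref{lem:supp}(i).
If $Z_{uv}\cap\Sigma_j$ touches $J_j$, then the two vertices following $J_j$ carry
the labels $u$ and $v$. If $Z_{uv}\cap\Sigma_{j-1}$ touches $J_j$, then the two
vertices preceding $J_j$ do. Hence $(\dagger)$ holds.

In the free group $G(K_5)$, the conjugates $a^z$ with $z\in G(K_5\setminus a)$ form
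a basis of the normal closure of $a$. Since $[z,a]=(a^z)^{-1}a$, the five elements
$[[u,v],a]$ generate a free group of rank $5$. So do their images under $\phi^*$.
Lemma~\ref{lem:wall} now gives a faithful walk in $K_5$ with at most $2n/5<n$
vertices, a contradiction.
\end{proof}

\section{Non-embeddability of spiders}

\begin{theorem}\label{thm:B}
Let $T=T_{2m_1,\ldots,2m_k}$ with $k\ge3$ and all $m_i\ge1$, and put
$$N=(k-2)\,m_k\,(m_1+\cdots+m_{k-1}).$$
If $T$ has a faithful ordered lift, then $K_N$ has a faithful walk.
\end{theorem}

\begin{proof}
Let $\phi:\Lambda\to T$ be a faithful ordered lift, and let $x$ be the center of $T$.
On a leg $a$, let $a_i$ be the vertex at distance $i$ from $x$, so that $a_0=x$.
Let $c$ be the last leg and $\ell=2m_k$ its length.
We construct the data of Lemma~\ref{lem:wall}.

\medskip\noindent\emph{The sets $J_j$ and $\Sigma_j$.}
Let $J_1<\cdots<J_m$ be the components of $\phi^{-1}\{c_{\ell-1},c_\ell\}$ that
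contain a vertex labelled $c_\ell$, and choose such a vertex $p_j\in J_j$.
For $t=c_\ell^{\,c_{\ell-1}}$, Lemma~\ref{lem:supp}(i) gives
$\phi^*(t)\in G(\bigcup_j J_j)$.

A vertex whose label is neither $c_{\ell-1}$ nor $c_\ell$ is comparable with every
$p_j$. Let $\Sigma_j$ be the set of such vertices that lie above exactly $j$ of
$p_1,\ldots,p_m$. The sets $\Sigma_0,\ldots,\Sigma_m$ are pairwise separated.
Since $J_j<p_{j+1}<\Sigma_i$ for $i>j$, and $\Sigma_i<p_{j-1}<J_j$ for $i<j-1$,
the set $J_j$ can touch only $\Sigma_{j-1}$ and $\Sigma_j$.

\medskip\noindent\emph{The elements $z_\kappa$.}
A \emph{type} is a quadruple $\kappa=(a,d,b,e)$, where $a$ and $b$ are distinct
legs other than $c$, the number $d\ge2$ is even and at most the length of $a$, and
$e$ is even with $0\le e\le\ell-2$. There are $N$ types.

An \emph{$(a,d)$-block} is a component of $\phi^{-1}\{a_1,\ldots,a_d\}$ containing a
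vertex labelled $a_d$. An \emph{$e$-bridge} is a component of
$\phi^{-1}\{c_0,\ldots,c_e\}$ containing a vertex labelled $c_e$.
In each block and each bridge, choose such a vertex and call it the \emph{mark}. Put
$$g_{a,d}=a_d^{\,a_{d-1}\cdots a_1},\qquad h_e=c_e^{\,c_{e-1}\cdots c_0},\qquad
y_\kappa=(g_{b,2})^{g}\quad\text{with } g=(g_{a,d})^{h_e},$$
where $h_0=x$. Two applications of Lemma~\ref{lem:supp}(ii) give $x\in\supp(y_\kappa)$.
For $i=1,\ldots,\ell-2$ in turn, conjugate by $c_i$ if $c_i$ is not yet in the support.
By the same lemma, the resulting element $z_\kappa$ satisfies
$c_{\ell-2}\in\supp(z_\kappa)$.

Let $\mathcal A$, $\mathcal B$ and $\mathcal M$ be the unions of the $(a,d)$-blocks,
the $(b,2)$-blocks and the $e$-bridges, respectively. Put
$$X=\mathcal A\triangleleft\mathcal M,\qquad Y=\mathcal B\triangleleft X,\qquad
Z_\kappa=Y\triangleleft\phi^{-1}\{c_1,\ldots,c_{\ell-2}\}.$$
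Then $Z_\kappa\subset\bigcup_i\Sigma_i$, and $\phi^*(z_\kappa)\in G(Z_\kappa)$ by
Lemma~\ref{lem:supp}(i). Observe that $X$ consists of the $(a,d)$-blocks together
with the $e$-bridges that touch one of them.

\medskip\noindent\textbf{Claim 1.}
Suppose that $Z_\kappa\cap\Sigma_j$ touches $J_j$. Then there are $(a,d)$-blocks $A$
and $A'$, a $(b,2)$-block $B$, an $e$-bridge $M$, and connected sets $Q$ and $R$
containing $J_j$, such that
\begin{itemize}
\item[(1)] $J_j<A$ and $J_j<A'<B$;
\item[(2)] $Q$ touches $A$, and its labels lie in $\{c_0,\ldots,c_\ell\}$;
\item[(3)] $R$ touches $B$, and its labels lie in $\{c_0,\ldots,c_\ell,a_1,\ldots,a_d\}$;
\item[(4)] $M$ touches both $A'$ and $B$.
\end{itemize}

\begin{proof}[Proof of Claim 1]
Some component $D\subset\Sigma_j$ of $Z_\kappa$ touches $J_j$, and $D$ meets $Y$.
Take a path that starts in $J_j$, continues in $D$, and stops at its first vertex
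$y$ in $Y$. The vertices before $y$ have labels in $\{c_1,\ldots,c_\ell\}$, so the
label of $y$ is some $c_i$ with $i\ge0$. Hence $y$ lies in a bridge $M_0\subset X$,
and $M_0$ touches an $(a,d)$-block $A$. Let $Q$ be the union of $J_j$, this path and $M_0$.

The component of $Y$ containing $y$ meets $\mathcal B$. Take a path in it that starts
at $y$ and stops at its first vertex in a $(b,2)$-block $B$. The earlier vertices of
this path lie in $X$. The last of them is adjacent to $B$, so it is labelled $x$.
It therefore lies in a bridge $M\subset X$, and $M$ touches an $(a,d)$-block $A'$.
Let $R$ be the union of $Q$, these earlier vertices, $M$ and $A'$.
Then (2), (3) and (4) hold.

The blocks $A$, $A'$ and $B$ lie in $D$, hence above $p_j$. They are separated from
$J_j$, so they lie above $J_j$ by Lemma~\ref{lem:order}(i).
The mark of $B$ is separated from $R\supset J_j$, so it lies above $R$, and in
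particular above $A'$. As $A'$ and $B$ are separated, we get $A'<B$.
\end{proof}

\noindent\textbf{Claim 2.} The sets $Z_\kappa$ satisfy $(\dagger)$.

\begin{proof}[Proof of Claim 2]
The case of $\Sigma_{j-1}$ follows from that of $\Sigma_j$ by reversing the order
of $\Lambda$. So suppose that both $Z_\kappa\cap\Sigma_j$ and
$Z_{\hat\kappa}\cap\Sigma_j$ touch $J_j$. Apply Claim~1 to both types, and put a hat
on the objects belonging to $\hat\kappa$. We show in five steps that $\kappa=\hat\kappa$.
In each step the contrary assumption contradicts Lemma~\ref{lem:order}(ii).

\emph{Step 1: $a=\hat a$.} Otherwise $A$ and $\hat A$ are separated, say $A<\hat A$.
The mark of $A$ lies between $J_j$ and $\hat A$. The set $\hat Q$ touches $J_j$ and
$\hat A$, but not this mark.

\emph{Step 2: $B=\hat B$, and so $b=\hat b$.} Otherwise these blocks are separated,
say $B<\hat B$. The mark of $B$ lies between $J_j$ and $\hat B$. The set $\hat R$
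touches $J_j$ and $\hat B$, but not this mark, because $b\ne a=\hat a$.

\emph{Step 3: $d=\hat d$.} Otherwise we may assume $\hat d\ge d+2$.
The mark of $\hat A'$ lies between $J_j$ and $B$. The set $R$ touches $J_j$ and $B$,
but not this mark.

\emph{Step 4: $A'=\hat A'$.} Otherwise we may assume $A'<\hat A'<B$.
The bridge $M$ touches $A'$ and $B$, but not the mark of $\hat A'$.

\emph{Step 5: $e=\hat e$.} Otherwise we may assume $\hat e\ge e+2$.
Let $p'$ and $p''$ be the marks of $A'$ and $B$. Both are separated from $\hat M$.
Since $\hat M$ touches $B$ and $p'<B$, we have $p'<\hat M$. Similarly $\hat M<p''$.
The mark $p$ of $\hat M$ is labelled $c_{\hat e}$, so it is separated from $A'$, $B$
and $M$. Hence $A'<p<B$, and $M$ touches $A'$ and $B$ but not $p$.
\end{proof}

It remains to arrange that the commutators generate a free group of rank $N$.
Enumerate the elements $z_\kappa$ as $z_1,\ldots,z_N$, and put $z_0=1$ and
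$H=G(T\setminus\{c_{\ell-2},c_{\ell-1},c_\ell\})$.
For $i\ge1$, no nonzero power of $z_i$ lies in $H$. After replacing the $z_i$ by
suitable nonzero powers, we may thus assume that the cosets $Hz_0,\ldots,Hz_N$ are
distinct. This does not affect the inclusions $\phi^*(z_\kappa)\in G(Z_\kappa)$.

For $i\ne i'$, the support of $z_iz_{i'}^{-1}$ now contains $c_{\ell-2}$, and it
avoids $c_{\ell-1}$. Also, $t^n=c_{\ell-1}^{-1}c_\ell^{\,n}c_{\ell-1}$.
Hence a product
$$z_{i_1}^{-1}\,t^{n_1}\,(z_{i_1}z_{i_2}^{-1})\,t^{n_2}\cdots t^{n_s}\,z_{i_s}
\qquad(n_r\ne0,\ i_r\ne i_{r+1})$$
has no cancellation of $c_{\ell-1}$, and it is nontrivial by (B).
This shows that $t^{z_0},\ldots,t^{z_N}$ form a basis of a free group.
Therefore the elements $[z_i,t]=(t^{z_i})^{-1}t$ for $1\le i\le N$ generate a free
group of rank $N$, and so do their images under $\phi^*$.
Lemma~\ref{lem:wall} completes the proof.
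\end{proof}

\begin{corollary}\label{cor:main}
None of $T_{2,2,2,2}$, $T_{2,2,6}$ and $T_{2,4,4}$ has a faithful ordered lift.
If $T$ contains one of them as an induced subgraph, then $G(T)\not\le G(\Delta)$
for every ordered graph $\Delta$, and in particular for $\Delta=P_n$.
\end{corollary}

\begin{proof}
The number $N$ of Theorem~\ref{thm:B} equals $2\cdot1\cdot3$, $1\cdot3\cdot2$ and
$1\cdot2\cdot3$, respectively. Apply Theorem~\ref{thm:K5} and
Proposition~\ref{prop:lift}.
\end{proof}

This proves parts (ii) and (iii) of the Main Theorem. For general trees we obtain
the following.

\begin{corollary}\label{cor:trees}
Let $T$ be a tree with $G(T)\le G(P_n)$ for some $n$. Then either $T$ is a hairy
path graph, or deleting the leaves of $T$ gives a tripod $T_{p,q,r}$ with $p,q\le2$
and $r\le4$. In particular, for a tree $T$ of diameter at least $9$, we have
$G(T)\le G(P_n)$ for some $n$ if and only if $T\le P_n^E$ for some $n$.
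\end{corollary}

\begin{proof}
Suppose that $T$ is not a hairy path graph. Then the tree $T'$ obtained by deleting
its leaves has at least three leaves, and each of them is adjacent to a leaf of $T$.
If $T'$ has four or more leaves, then a subtree of $T$ contracts to $T_{2,2,2,2}$.
This contradicts Theorem~\ref{thm:contr} and Corollary~\ref{cor:main}.

Hence $T'=T_{p,q,r}$ with $p\le q\le r$, and $T_{p+1,q+1,r+1}\le T$.
Corollary~\ref{cor:main} gives $q\le2$ and $r\le4$, so the diameter of $T$ is at
most $8$. The last assertion follows from Theorem~\ref{thm:hairy} and the Extension
Graph Theorem.
\end{proof}

\section{Universal families and diagram groups}

Let $S=T_{2,2,2,2}$. For a nonempty graph $\Gamma$, we form $S[\Gamma]$ by replacing
each vertex $v$ of $S$ with a copy $\Gamma_v$ of $\Gamma$, and joining all of
$\Gamma_v$ to all of $\Gamma_{v'}$ whenever $v$ and $v'$ are adjacent.

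\begin{lemma}\label{lem:kernel}
Let $\pi:G(S[\Gamma])\to Q$ be a homomorphism to a group $Q$ with
$G(\Gamma)\not\le Q$. Then $G(S)\le\ker\pi$.
\end{lemma}

\begin{proof}
For each $v\in V(S)$ there is a nontrivial element $g_v\in G(\Gamma_v)\cap\ker\pi$.
The group $G(S[\Gamma])$ is a graph product of the groups $G(\Gamma_v)$.
By the normal form theorem for graph products~\cite{Gre90}, the infinite cyclic
subgroups $\langle g_v\rangle$ generate their own graph product, which is $G(S)$.
\end{proof}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags,
such that each edge lies in a bag and each vertex lies in a nonempty interval of bags.
The \emph{pathwidth} is the least $k$ for which there is a path decomposition with
bags of size at most $k+1$. The empty graph has pathwidth $-1$.

\begin{theorem}\label{thm:univ}
A family of trees is universal if and only if it has unbounded pathwidth.
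\end{theorem}

\begin{proof}
Suppose that the pathwidth is unbounded, and let $\Gamma$ be a graph.
By~\cite{KK15}, $G(\Gamma)\le G(T_0)$ for some tree $T_0$.
Robertson and Seymour~\cite{RS83} proved that the graphs with no $T_0$ minor have
bounded pathwidth. So $T_0$ is a minor of a member $T$ of the family.
Since $T$ is a tree, $T_0$ is a contraction of a subtree of $T$.
Theorem~\ref{thm:contr} gives $G(\Gamma)\le G(T)$.

For the converse, let $\Gamma_0$ be a point and $\Gamma_{k+1}=S[\Gamma_k]$.
We show by induction that $G(\Gamma_k)\not\le G(\Delta)$ for every forest $\Delta$
of pathwidth less than $k$. This is clear for $k=0$.

Suppose that $G(\Gamma_{k+1})\le G(\Delta)$ for a forest $\Delta$ of pathwidth at
most $k$. For each component of $\Delta$, take a path decomposition with nonempty
bags of size at most $k+1$, and a path from a vertex of the first bag to a vertex
of the last. This path meets every bag. Hence the union $P$ of these paths is an
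axis such that $\Delta\setminus P$ has pathwidth less than $k$.
By the induction hypothesis and Lemma~\ref{lem:kernel}, $G(S)$ embeds into the kernel
of the retraction $G(\Delta)\to G(\Delta\setminus P)$.
By Proposition~\ref{prop:lift}, $S$ has a faithful ordered lift, contrary to
Corollary~\ref{cor:main}.
\end{proof}

We use the following structure theorem of Guba and Sapir~\cite{GS06}; see also
\cite[Section 8]{CSS08}. Every countable diagram group embeds into a semidirect
product $G(\Delta_\infty)\rtimes F$. Here $F$ is Thompson's group, and
$\Delta_\infty$ is the intersection graph of a countable family of open intervals.

\begin{theorem}\label{thm:diag}
The right-angled Artin group $G(S[P_2])$, which has $18$ generators, embeds into
no diagram group.
\end{theorem}

\begin{proof}
Finitely many diagrams involve only finitely many kinds of cells. So a finitely
generated subgroup of a diagram group lies in a countable diagram group, and it
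suffices to rule out $G(S[P_2])\le G(\Delta_\infty)\rtimes F$.

The group $F$ does not contain the free group $G(P_2)$ of rank $2$~\cite{BS85}.
By Lemma~\ref{lem:kernel}, an embedding would therefore give
$G(S)\le G(\Delta_\infty)$. Hence $G(S)\le G(\Delta)$ for a finite induced subgraph
$\Delta$ of $\Delta_\infty$. Since $\Delta$ is an ordered graph, this contradicts
Corollary~\ref{cor:main}.
\end{proof}

\end{document}
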